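\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\Conv}{\mathrm{Conv}(\R^n,\R)}
\newcommand{\PLV}{\mathrm{P}_d\mathrm{LV}(\R^n)}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\title[A direct proof of the integral representation]{A direct proof of the integral representation of polynomial local functionals on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
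Knoerr's integral representation of continuous polynomial local functionals on convex functions is proved by elementary means. Finite differences along piecewise affine functions show that such a functional is a polynomial in its argument. A Peetre-type argument identifies it as a second order differential operator with measure coefficients, and plane waves force the Hessian to enter through its minors. The classifications of the translation invariant and of the smooth polynomial local functionals are obtained as consequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Conv$ be the cone of convex functions $f:\R^n\to\R$ with the topology of locally uniform convergence, and let $\M(\R^n)=C_c(\R^n)'$ be the space of complex Radon measures with the weak* topology. A map $\Psi:\Conv\to\M(\R^n)$ is a \emph{local functional} if
\[
\Psi(f)|_U=\Psi(h)|_U\quad\text{whenever $U\subset\R^n$ is open and $f|_U=h|_U$.}
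\]
We write $\Psi(f;B)$ for the measure of a bounded Borel set $B$ and $\Psi(f;\phi)$ for the integral of $\phi\in C_c(\R^n)$. The Monge--Amp\`ere measure and the Hessian measures are continuous local functionals, and they are a basic source of valuations on convex functions \cite{Alesker,CLM}. As in the classical theory on Sobolev spaces \cite{Alberti,BDM}, one would like to know whether an abstract local functional is given by an integrand.

Knoerr \cite{K1,K2} answered this question for the space $\PLV$ of continuous local functionals that are \emph{polynomial of degree at most $d$}. This means that for each $f\in\Conv$, the measure $\Psi(f+\ell)$ is a polynomial of degree at most $d$ in the affine function $\ell$. The model cases are the fixed points of the action of $\R^n$ by translations,
\[
[\pi(y)\Psi](f;\phi)=\Psi\bigl(f(\cdot+y);\phi(\cdot+y)\bigr),
\]
which form a subspace $\PLV^{tr}$. To describe it, let $\Poly_d(\R\times\R^n)$ be the space of complex polynomials of degree at most $d$ on $\R\times\R^n$. Let $\mathrm{M}_n$ be the complex span of the minors of all orders, including the constant $1$, regarded as polynomials on the space $\Sym^2(\R^n)$ of real symmetric matrices.

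\begin{theorem}[{\cite[Theorem D]{K1}}]\label{thm:tr}
There is a linear isomorphism $\Psi\mapsto P_\Psi$ from $\PLV^{tr}$ onto $\Poly_d(\R\times\R^n)\otimes\mathrm{M}_n$ such that $\Psi(f)$ has the Lebesgue density $P_\Psi(f,\nabla f,D^2f)$ for every convex $f\in C^2(\R^n)$.
\end{theorem}

The purpose of this article is to give short proofs of the two representation theorems of \cite{K2}. In both, $\Psi_1,\dots,\Psi_N$ is an arbitrary basis of $\PLV^{tr}$.

\begin{maintheorem}[{\cite{K2}}]\label{thm:A}
Each $\Psi\in\PLV$ determines unique measures $\mu_1,\dots,\mu_N\in\M(\R^n)$ with
\[
\Psi(f;B)=\sum_{j=1}^N\int_BP_{\Psi_j}\bigl(f(x),\nabla f(x),D^2f(x)\bigr)\,d\mu_j(x)
\]
for all convex $f\in C^2(\R^n)$ and all bounded Borel sets $B\subset\R^n$.
\end{maintheorem}

The semi-norms $\sup_{f\in\mathcal K}|\Psi(f;\phi)|$, with $\mathcal K\subset\Conv$ compact and $\phi\in C_c(\R^n)$, define the \emph{compact-to-weak* topology} on $\PLV$. A functional $\Psi$ is \emph{smooth} if $y\mapsto\pi(y)\Psi$ is a smooth map for this topology. For $\psi\in C(\R^n)$, define $\psi\bullet\Psi\in\PLV$ by $[\psi\bullet\Psi](f;\phi)=\Psi(f;\psi\phi)$.

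\begin{maintheorem}[{\cite{K2}}]\label{thm:B}
The smooth elements of $\PLV$ are exactly the functionals
\[
\Psi=\sum_{j=1}^N\phi_j\bullet\Psi_j,\qquad\phi_1,\dots,\phi_N\in C^\infty(\R^n),
\]
and the coefficients $\phi_j$ are unique.
\end{maintheorem}

Theorem~\ref{thm:B} is also the basis of the description of smooth area measures on convex bodies in \cite{K3}.

The proof in \cite{K2}, which is the only one we know of, starts with Theorem~\ref{thm:B} for $d=0$. It regards a local functional as a valuation and studies the Fourier--Laplace transform of its Goodey--Weil distribution. The transform is decomposed using Hadwiger's characterization of volume, highest weight vectors, a division theorem for entire functions based on Gr\"obner bases, and the classification in \cite{K0}. The Paley--Wiener--Schwartz theorem and an induction on $d$ then give Theorem~\ref{thm:B}, and Theorem~\ref{thm:A} follows by approximation.

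Our proof uses none of these tools. We prove Theorem~\ref{thm:A} directly, for all $d$ at once, and Theorem~\ref{thm:B} then reduces to the smoothness of the measures $\mu_j$. No result of \cite{K0,K1,K2} is assumed. In particular, we also obtain a short proof of Theorem~\ref{thm:tr}. We do not revisit the description of the Fourier--Laplace transforms or the applications to density questions in \cite{K2}.

\subsection{Plan of the article}
The argument has three steps.
\begin{enumerate}
\item \emph{$\Psi$ is a polynomial of degree at most $n+d$ in $f$.} Among $n+d+1$ piecewise affine functions in general position, at least $d+1$ are affine near any given point. So all differences of $\Psi$ of order $n+d+1$ vanish.
\item \emph{$\Psi$ is a differential operator of order at most two.} The first step makes $\Psi$ locally Lipschitz from the $C^2$-norm to the total variation. Hence $f$ may be replaced by its quadratic Taylor polynomials on small cubes.
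\item \emph{Only minors occur.} Continuity along rapidly oscillating plane waves shows that the integrand is affine in rank-one directions of the Hessian.
\end{enumerate}
The second step adapts the cut-off argument behind Peetre's theorem \cite{Peetre} (see \cite{Slovak} for nonlinear operators). The idea of reading off the measures $\mu_j$ from the values of $\Psi$ at finitely many quadratic polynomials is taken from \cite[Section 4.2]{K2}. The third step adapts the classical oscillation argument for weakly continuous integrands, compare \cite{BCO}, to coefficients that may be singular measures. Other sources are indicated where they are used.

Section~\ref{sec:prelim} contains two facts about minors and the first step. The second step is carried out in Section~\ref{sec:Peetre}. Section~\ref{sec:rep} contains the third step and the proofs of the three theorems above.

\section{Preliminaries}\label{sec:prelim}

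We write $|\nu|$ for the total variation of $\nu\in\M(\R^n)$ and $\psi\nu$ for its product with a continuous function $\psi$, and we put $\N=\{0,1,2,\dots\}$. The smooth convex functions are dense in $\Conv$, and so are the maxima of finitely many affine functions.

\subsection{Minors of symmetric matrices}
For $I,K\subset\{1,\dots,n\}$ with $|I|=|K|$, let $m_{IK}(A)$ be the minor of $A$ with rows $I$ and columns $K$. For $v\in\R^n$, let $D_v$ be the derivative with respect to $A\in\Sym^2(\R^n)$ in the direction $vv^T$. Determinants are affine along rank-one lines, so $D_v^2m_{IK}=0$. The converse is known from the theory of null Lagrangians and Monge--Amp\`ere equations, compare \cite{BCO,GMM}. We prove it with a version of Cayley's $\Omega$-process from classical invariant theory.

\begin{lemma}\label{lem:minors}
If a complex polynomial $P$ on $\Sym^2(\R^n)$ satisfies $D_v^2P=0$ for all $v\in\R^n$, then $P\in\mathrm{M}_n$.
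\end{lemma}

\begin{proof}
The hypothesis passes to homogeneous components, so let $P$ be homogeneous of degree $k\ge1$. Then $P(\sum_it_iv_iv_i^T)$ is $k$-homogeneous in $t$ and affine in each $t_i$, which gives
\begin{equation}\label{eq:multiaffine}
P\Bigl(\sum_{i=1}^st_iv_iv_i^T\Bigr)=\sum_{I\subset\{1,\dots,s\},\,|I|=k}P\Bigl(\sum_{i\in I}v_iv_i^T\Bigr)\prod_{i\in I}t_i.
\end{equation}
Every symmetric matrix occurs on the left with $s=n$. Thus $P=0$ if $k>n$, and otherwise $P$ is determined by its values at the matrices $VV^T$ with $V\in\R^{n\times k}$. Since the $k$-minors also satisfy \eqref{eq:multiaffine}, it suffices to find a linear combination of them that agrees with $P$ at these matrices.

Diagonalizing $S\in\Sym^2(\R^k)$ by an orthogonal matrix and using \eqref{eq:multiaffine} with $s=k$, we get
\begin{equation}\label{eq:det}
\det(S)\,P(VV^T)=P(VSV^T).
\end{equation}
Let $\partial_S$ be the matrix whose $(a,b)$-entry is the derivative with respect to $S$ in the direction $\frac12(e_ae_b^T+e_be_a^T)$, and define $\partial_A$ in the same way on $\Sym^2(\R^n)$. Under the substitution $A=VSV^T$, the chain rule turns $\partial_S$ into $V^T\partial_AV$. By the Cauchy--Binet formula,
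\[
\det(V^T\partial_AV)=\sum_{|I|=|K|=k}m_{IK}(VV^T)\,m_{IK}(\partial_A).
\]
Applying $\det(\partial_S)$ to \eqref{eq:det} therefore yields
\[
\gamma\,P(VV^T)=\sum_{|I|=|K|=k}c_{IK}\,m_{IK}(VV^T),
\]
with the constants $c_{IK}=m_{IK}(\partial_A)P$ and $\gamma=\det(\partial_S)\det(S)$. The operator $\det(\partial_S)$ arises from $\det(S)$ by replacing each variable $S_{ab}$, $a\le b$, by a positive multiple of $\partial/\partial S_{ab}$. So $\gamma$ is a sum of positive multiples of the squared coefficients of $\det(S)$, and $\gamma>0$.
\end{proof}

The next fact is needed only for Theorem~\ref{thm:tr}.

\begin{lemma}\label{lem:span}
The polynomials $A\mapsto\det(S+A)$, with $S\in\Sym^2(\R^n)$ positive definite, span $\mathrm{M}_n$.
\end{lemma}

\begin{proof}
Expanding $\det(\Id+S^{-1}A)$ into principal minors and using Cauchy--Binet gives
\[
\det(S+A)=\det(S)\sum_{|I|=|K|}m_{IK}(S^{-1})\,m_{IK}(A).
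\]
If a linear functional $\lambda$ on $\mathrm{M}_n$ annihilates these polynomials, then $\sum\lambda(m_{IK})m_{IK}$ vanishes on all positive definite matrices, and hence identically. Conjugating this identity and applying $\lambda$ gives $\sum|\lambda(m_{IK})|^2=0$, so $\lambda=0$.
\end{proof}

\subsection{Finite differences of local functionals}
Fix $\Psi\in\PLV$. For $g\in\Conv$, set $(\Delta_g\Psi)(f)=\Psi(f+g)-\Psi(f)$. These operators commute, and by assumption $\Delta_{\ell_0}\cdots\Delta_{\ell_d}\Psi=0$ for affine functions $\ell_0,\dots,\ell_d$.

\begin{lemma}\label{lem:diff}
For all $g_0,\dots,g_{n+d}\in\Conv$ we have $\Delta_{g_0}\cdots\Delta_{g_{n+d}}\Psi=0$.
\end{lemma}

\begin{proof}
Fix $f\in\Conv$. The measure $\nu=(\Delta_{g_0}\cdots\Delta_{g_{n+d}}\Psi)(f)$ depends continuously on $(g_0,\dots,g_{n+d})$. We may thus assume that each $g_i$ is a maximum of finitely many affine functions. It is then locally affine outside a finite union $H_i$ of hyperplanes.

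We may also assume that no point lies in $n+1$ of the sets $H_i$, because this holds after replacing $g_i$ by $g_i(\cdot-y_i)$ for almost every $(y_0,\dots,y_{n+d})$. Indeed, consider $n+1$ equations $\langle v_i,x\rangle=b_i+\langle v_i,y_i\rangle$ with distinct indices $i$ and $v_i\neq0$. They have a common solution $x\in\R^n$ only if their right hand sides lie in a fixed proper subspace of $\R^{n+1}$, and there are only finitely many such systems to avoid.

Now every point has an open neighborhood $U$ on which at least $d+1$ of the $g_i$ agree with affine functions. By locality, replacing these $g_i$ by those affine functions does not change $\nu|_U$. After this replacement the iterated difference vanishes. Hence $\nu|_U=0$, and so $\nu=0$.
\end{proof}

The following consequence is a form of the homogeneous decomposition \cite[Theorem B]{K1}, which is obtained there from the theory of valuations going back to \cite{McMullen,PK}.

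\begin{proposition}\label{prop:poly}
Let $E$ be a real vector space spanned by finitely many convex functions, and let $\phi\in C_c(\R^n)$. Then $\Psi(\cdot\,;\phi)$ agrees on $E\cap\Conv$ with a polynomial on $E$ of degree at most $n+d$.
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_l$ be convex, let $s\ge1$ be an integer, and put $\Delta_i=\Delta_{g_i/s}$. For $k\in\N^l$, Lemma~\ref{lem:diff} gives Newton's formula
\[
\Psi\Bigl(\sum_i\frac{k_i}{s}g_i\Bigr)=\Bigl(\prod_i(1+\Delta_i)^{k_i}\Psi\Bigr)(0)=\sum_{|\alpha|\le n+d}\binom{k}{\alpha}(\Delta^\alpha\Psi)(0).
\]
So $t\mapsto\Psi(\sum_it_ig_i;\phi)$ agrees on $\frac1s\N^l$ with a polynomial of degree at most $n+d$. This polynomial is determined by its values on $\N^l$ and is therefore independent of $s$. By continuity, the two functions agree on $[0,\infty)^l$.

Taking a basis $g_1,\dots,g_l$ of $E$, we get a polynomial $F$ on $E$ that equals $\Psi(\cdot\,;\phi)$ on the cone generated by the $g_i$. Let $f\in E$ be convex and $g=g_1+\dots+g_l$. Then $\Psi(f+tg;\phi)$ and $F(f+tg)$ are polynomials in $t\ge0$ that agree for large $t$. Hence they agree at $t=0$.
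\end{proof}

If $\mathcal K\subset\Conv$ is relatively compact and $U\subset\R^n$ is open and bounded, then
\begin{equation}\label{eq:bounded}
\sup_{f\in\mathcal K}|\Psi(f)|(U)<\infty.
\end{equation}
Indeed, $\Psi(\cdot\,;\phi)$ is bounded on $\mathcal K$ for each $\phi$, so the uniform boundedness principle applies on the Banach space of continuous functions supported in $\overline U$, as in \cite[Lemma 3.2]{K1}.

For real-valued $g\in C_c^2(\R^n)$, put $\|g\|_{C^2}=\sup(|g|+|\nabla g|+\|D^2g\|)$, using the operator norm of the Hessian. A multilinear version of the next estimate underlies the construction of Goodey and Weil \cite{GW}.

\begin{lemma}\label{lem:Lip}
Let $f\in C^2(\R^n)$ satisfy $D^2f\ge\eta\,\Id$ with $\eta>0$, and let $U$ be open and bounded. There is a constant $C$ such that
\[
|\Psi(f+g)-\Psi(f)|(U)\le C\|g\|_{C^2}\quad\text{whenever }\|g\|_{C^2}\le\eta.
\]
\end{lemma}

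\begin{proof}
The functions $f+g$ with $\|g\|_{C^2}\le\eta$ are convex and form a relatively compact set by the Arzel\`a--Ascoli theorem. Let $C_0$ be the supremum in \eqref{eq:bounded} for this set. Let $\|h\|_{C^2}=\eta$ and $\phi\in C_c(U)$ with $|\phi|\le1$. By Proposition~\ref{prop:poly} for the span of $f$ and $f+h$, the function $u(t)=\Psi(f+th;\phi)$ is a polynomial of degree at most $n+d$ on $[0,1]$, and $|u|\le C_0$ there. All norms on these polynomials are equivalent, so $|u(t)-u(0)|\le C_1C_0\,t$ with $C_1$ depending only on $n+d$. Write $g=th$ and take the supremum over $\phi$.
\end{proof}

\section{A Peetre-type theorem}\label{sec:Peetre}

For $f\in C^2(\R^n)$, let
\[
J_xf=\bigl(f(x),\nabla f(x),D^2f(x)\bigr)\in\R\times\R^n\times\Sym^2(\R^n).
\]
Denote the points of this space by $(c,p,A)$. Let $\W$ be the space of complex polynomials in $(c,p,A)$ that have total degree at most $n+d$ and degree at most $d$ in $(c,p)$. It contains $\Poly_d(\R\times\R^n)\otimes\mathrm{M}_n$. For $P\in\W$, we write $P(Jf)$ for the function $x\mapsto P(J_xf)$.

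Identify $(c,p,A)$ with the quadratic polynomial $q(x)=c+\langle p,x\rangle+\frac12\langle Ax,x\rangle$. For fixed $x$, the map
\[
q\mapsto J_xq=\bigl(c+\langle p,x\rangle+\tfrac12\langle Ax,x\rangle,\;p+Ax,\;A\bigr)
\]
is linear and invertible, and composition with it is an automorphism of $\W$.

No nonzero polynomial vanishes on the open set where $A$ is positive definite. So we can choose $q_1,\dots,q_r$ in this set, $r=\dim\W$, such that the evaluations at the $q_i$ form a basis of $\W^*$. Let $P_1,\dots,P_r$ be any basis of $\W$. Then the matrix $(P_j(J_xq_i))_{i,j}$ is invertible for every $x$, and the entries $a_{ji}(x)$ of its inverse are smooth in $x$. For measures $\sigma_i,\nu_j\in\M(\R^n)$ we thus have
\begin{equation}\label{eq:inversion}
\sigma_i=\sum_{j=1}^rP_j(Jq_i)\,\nu_j\ \text{ for all }i
\quad\Longleftrightarrow\quad
\nu_j=\sum_{i=1}^ra_{ji}\,\sigma_i\ \text{ for all }j.
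\end{equation}

\begin{theorem}\label{thm:Peetre}
For $\Psi\in\PLV$, the measures
\begin{equation}\label{eq:mu}
\mu_j=\sum_{i=1}^ra_{ji}\,\Psi(q_i),\qquad1\le j\le r,
\end{equation}
are the unique measures with $\Psi(f)=\sum_{j=1}^rP_j(Jf)\,\mu_j$ for all convex $f\in C^2(\R^n)$.
\end{theorem}

\begin{proof}
Uniqueness follows from \eqref{eq:inversion}. For convex $f\in C^2(\R^n)$, put
\[
R(f)=\Psi(f)-\sum_{j=1}^rP_j(Jf)\,\mu_j.
\]
This functional is local, and we have to show that it vanishes.

Let $\phi\in C_c(\R^n)$. By Proposition~\ref{prop:poly}, $\Psi(q;\phi)$ is a polynomial of degree at most $n+d$ in the convex quadratic polynomial $q=(c,p,A)$. By assumption, it has degree at most $d$ in $(c,p)$. Hence $q\mapsto R(q;\phi)$ is the restriction of an element of $\W$. This element vanishes at $q_1,\dots,q_r$ by \eqref{eq:inversion}, so it is zero. Thus $R(q)=0$ for every convex polynomial $q$ of degree at most two.

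Now let $f\in C^2(\R^n)$ be convex. Since $R(f+\eta|\cdot|^2)\to R(f)$ as $\eta\downarrow0$, we may assume that $D^2f\ge\eta\,\Id$ for some $\eta>0$. Fix a bounded open set $U$. The estimate of Lemma~\ref{lem:Lip} also holds for each term $P_j(Jf)\mu_j$, because $P_j$ is locally Lipschitz. So there is a constant $C$ with
\begin{equation}\label{eq:LipR}
|R(f+g)-R(f)|(U)\le C\|g\|_{C^2}\quad\text{whenever }\|g\|_{C^2}\le\eta.
\end{equation}

Choose a real $\chi\in C_c^\infty((-2,2)^n)$ with $\chi=1$ on $[-1,1]^n$. For $0<\epsilon<1$, consider the finitely many $z\in\epsilon\Z^n$ for which the cube $Q_z=z+(-\epsilon,\epsilon)^n$ meets $U$. These cubes cover $U$. Divide their centers into $4^n$ classes modulo $4\epsilon\Z^n$. For each class $Z$, set
\[
g_Z(x)=\sum_{z\in Z}\chi\Bigl(\frac{x-z}{\epsilon}\Bigr)\bigl(T_zf(x)-f(x)\bigr),
\]
where $T_zf$ is the second order Taylor polynomial of $f$ at $z$. The summands have disjoint supports. As $D^2f$ is uniformly continuous on bounded sets, the derivatives of $T_zf-f$ of order $i\in\{0,1,2\}$ are $o(\epsilon^{2-i})$ on $z+(-2\epsilon,2\epsilon)^n$, uniformly in $z$. The product rule gives $\max_Z\|g_Z\|_{C^2}\to0$ as $\epsilon\to0$. In particular, $f+g_Z$ is convex and \eqref{eq:LipR} applies when $\epsilon$ is small.

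For $z\in Z$, the function $f+g_Z$ agrees on $Q_z$ with the convex polynomial $T_zf$. By locality, $R(f+g_Z)$ vanishes on $\bigcup_{z\in Z}Q_z$. Therefore
\begin{align*}
|R(f)|(U)&\le\sum_Z|R(f)|\Bigl(U\cap\bigcup_{z\in Z}Q_z\Bigr)\\
&\le\sum_Z|R(f)-R(f+g_Z)|(U)\le4^nC\max_Z\|g_Z\|_{C^2}.
\end{align*}
Letting $\epsilon\to0$ shows that $R(f)$ vanishes on $U$, and $U$ was arbitrary.
\end{proof}

\section{Integral representations}\label{sec:rep}

\subsection{Continuous functionals}
The following is Theorem~\ref{thm:A}, stated without reference to translation invariant functionals.

\begin{theorem}\label{thm:rep}
Let $P_1,\dots,P_N$ be a basis of $\Poly_d(\R\times\R^n)\otimes\mathrm{M}_n$. For every $\Psi\in\PLV$ there are unique $\mu_1,\dots,\mu_N\in\M(\R^n)$ with $\Psi(f)=\sum_{j=1}^NP_j(Jf)\,\mu_j$ for all convex $f\in C^2(\R^n)$.
\end{theorem}

\begin{proof}
Extend the given basis to a basis $P_1,\dots,P_r$ of $\W$ and apply Theorem~\ref{thm:Peetre}. It remains to show that $\mu_j=0$ for $j>N$.

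Fix $v\in\R^n$, $\phi\in C_c(\R^n)$ and $q\in\{q_1,\dots,q_r\}$. For $\theta\in\{0,\pi/2\}$, consider the plane wave
\[
g_\epsilon(x)=\epsilon^2\cos\bigl(\theta+\langle v,x\rangle/\epsilon\bigr).
\]
Since $D^2q$ is positive definite, there is $t_0>0$, independent of $\epsilon$, such that $q+tg_\epsilon$ is convex for $|t|\le t_0$. On this interval,
\[
u_\epsilon(t)=\Psi(q+tg_\epsilon;\phi)=\sum_{j=1}^r\int\phi(x)\,P_j(J_xq+tJ_xg_\epsilon)\,d\mu_j(x)
\]
is a polynomial of degree at most $n+d$. As $\epsilon\to0$, it converges pointwise to the constant $\Psi(q;\phi)$ by the continuity of $\Psi$. Hence $u_\epsilon''(0)\to0$. On the other hand, $J_xg_\epsilon=-\cos(\theta+\langle v,x\rangle/\epsilon)\,(0,0,vv^T)+O(\epsilon)$ uniformly in $x$, so
\[
u_\epsilon''(0)=\sum_{j=1}^r\int\phi(x)\cos^2\bigl(\theta+\langle v,x\rangle/\epsilon\bigr)\,(D_v^2P_j)(J_xq)\,d\mu_j(x)+O(\epsilon).
\]
When we add these equations for the two values of $\theta$, the oscillating factors add up to $1$. In the limit we obtain
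\[
\sum_{j=1}^r(D_v^2P_j)(Jq_i)\,\mu_j=0\qquad\text{for }1\le i\le r.
\]
Since $D_v$ preserves $\W$, we can write $D_v^2P_j=\sum_kb_{jk}P_k$. Then \eqref{eq:inversion} gives $\sum_jb_{jk}\mu_j=0$ for every $k$. In other words, for every bounded Borel set $B$, the polynomial $P=\sum_{j=1}^r\mu_j(B)P_j$ satisfies $D_v^2P=0$.

This holds for all $v$. Applying Lemma~\ref{lem:minors} to the coefficient of each monomial in $(c,p)$, we find that $P\in\Poly_d(\R\times\R^n)\otimes\mathrm{M}_n$. Thus $\mu_j(B)=0$ for $j>N$.
\end{proof}

From now on we write $\mu_j^\Psi$ for the measures in Theorem~\ref{thm:rep}. They are given by \eqref{eq:mu}. Since $J_x(f(\cdot+y))=J_{x+y}f$, their uniqueness implies
\begin{equation}\label{eq:equivariance}
\int\phi\,d\mu_j^{\pi(y)\Psi}=\int\phi(x+y)\,d\mu_j^\Psi(x)\qquad\text{for }\phi\in C_c(\R^n),\ y\in\R^n.
\end{equation}

\subsection{Translation invariant functionals}
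The existence part of the next proof is the usual construction of Hessian measures from a local Steiner formula, compare \cite{CH,CLM}.

\begin{proof}[Proof of Theorem~\ref{thm:tr}]
If $\Psi$ is translation invariant, then so is each $\mu_j^\Psi$ by \eqref{eq:equivariance}. Hence $\mu_j^\Psi$ is a constant $c_j$ times Lebesgue measure, and $P_\Psi=\sum_jc_jP_j$ is the unique element of $\Poly_d(\R\times\R^n)\otimes\mathrm{M}_n$ that represents $\Psi$. The linear map $\Psi\mapsto P_\Psi$ is injective because smooth convex functions are dense.

For surjectivity, Lemma~\ref{lem:span} shows that it is enough to treat $P(c,p,A)=G(c,p)\det(S+A)$, where $G\in\Poly_d(\R\times\R^n)$ and $S$ is positive definite. For $f\in\Conv$ and $y\in\R^n$, let $X_f(y)$ be the unique minimizer of $f(x)+\frac12\langle Sx,x\rangle-\langle y,x\rangle$. In terms of the subdifferential,
\begin{equation}\label{eq:prox}
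X_f(y)=x\quad\Longleftrightarrow\quad y-Sx\in\partial f(x).
\end{equation}
The point $X_f(y)$ is continuous in $(f,y)$, since unique minimizers of convex functions are stable under locally uniform convergence. Define
\[
\Psi(f;\phi)=\int_{\R^n}\phi\bigl(X_f(y)\bigr)\,G\bigl(f(X_f(y)),\,y-SX_f(y)\bigr)\,dy.
\]
Along a convergent sequence in $\Conv$, values and subgradients are uniformly bounded on the support of $\phi$. By \eqref{eq:prox}, the integrands are then uniformly bounded and vanish outside a fixed compact set. So $\Psi(f)$ is a Radon measure, and $\Psi$ is continuous by dominated convergence. It is local by \eqref{eq:prox}, because $\partial f(x)$ depends only on the germ of $f$ at $x$.

For convex $f\in C^2(\R^n)$, the substitution $y=\nabla f(x)+Sx$ gives $\Psi(f;\phi)=\int\phi(x)P(J_xf)\,dx$. Thus $\Psi$ is translation invariant and polynomial of degree at most $d$ on these functions, and both properties extend to $\Conv$ by continuity. Hence $\Psi\in\PLV^{tr}$ and $P_\Psi=P$.
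\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:tr}, the polynomials $P_j=P_{\Psi_j}$ form a basis of $\Poly_d(\R\times\R^n)\otimes\mathrm{M}_n$, so Theorem~\ref{thm:rep} applies.
\end{proof}

\subsection{Smooth functionals}
We continue to use the basis $P_j=P_{\Psi_j}$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Psi$ be smooth and put $\Psi^\alpha=\partial_y^\alpha\,\pi(y)\Psi|_{y=0}\in\PLV$. By \eqref{eq:mu}, the map
\[
\Phi\mapsto\int\phi\,d\mu_j^\Phi=\sum_{i=1}^r\Phi(q_i;a_{ji}\phi)
\]
is a continuous linear functional on $\PLV$ for each $\phi\in C_c^\infty(\R^n)$. We can therefore differentiate \eqref{eq:equivariance} at $y=0$ and get
\[
\int\phi\,d\mu_j^{\Psi^\alpha}=\int\partial^\alpha\phi\,d\mu_j^\Psi.
\]
So all distributional derivatives of $\mu_j^\Psi$ are Radon measures. For $\chi\in C_c^\infty(\R^n)$, all derivatives of $\chi\mu_j^\Psi$ are then finite measures, and its Fourier transform decays faster than any power. Hence $\mu_j^\Psi$ has a density $\phi_j\in C^\infty(\R^n)$. By Theorem~\ref{thm:A}, the functionals $\Psi$ and $\sum_j\phi_j\bullet\Psi_j$ agree on convex $C^2$ functions, and by continuity they agree on $\Conv$. The uniqueness of the $\phi_j$ follows from that of the $\mu_j^\Psi$.

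Conversely, let $\phi_j\in C^\infty(\R^n)$, and give $C(\R^n)$ the topology of locally uniform convergence. The map $y\mapsto\phi_j(\cdot-y)$ into $C(\R^n)$ is smooth, and the linear map $\psi\mapsto\psi\bullet\Psi_j$ from $C(\R^n)$ to $\PLV$ is continuous by \eqref{eq:bounded}. Since $\Psi_j$ is translation invariant, their composition is $y\mapsto\pi(y)(\phi_j\bullet\Psi_j)$. Thus $\sum_j\phi_j\bullet\Psi_j$ is smooth.
\end{proof}

\end{document}
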